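\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\slice}{sl}
\newcommand{\bs}{{\mathfrak B}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\under}{\backslash}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Hh}{{\mathcal H}}
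\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\NT}{{\mathcal{NT}}}
\newcommand{\To}{{\mathcal{TO}}_n}
\begin{document}

\title{States of Nica-Toeplitz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fowler identified the states of a Toeplitz-Cuntz algebra with the normalized
positive operator matrices on Fock space which dominate their partial trace.
We extend this description to the Nica-Toeplitz algebra of any compactly
aligned product system of $C^*$-correspondences over any right LCM monoid.
Over a finitely generated Artin monoid finitely many inequalities suffice.
The inequalities indexed by sets of standard generators suffice for all
product systems if and only if the Artin monoid is of type FC.  As an
application we answer a question of Gazdag, Laca and Larsen: the positivity
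condition for KMS states reduces to the generators exactly in type FC.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a product system over a monoid $P$, and let $\NT(X)$ be its
Nica-Toeplitz algebra (\cite{fow2,kl}).  When $P=\NN$ and $X_1$ is a Hilbert
space of dimension $n\le\infty$, this is the Toeplitz-Cuntz algebra $\To$.
Adapting a method of Arveson (\cite{arv4}), Fowler proved in
\cite[Theorems~1.9 and~1.15]{fow} that the positive linear functionals on $\To$
are parameterized by the locally trace-class operator matrices $\Omega$ on Fock
space for which
\[
\Omega\ge0\qquad\text{and}\qquad \Omega-\slice\Omega\ge0.
\]
Here the slice $\slice\Omega$ is the partial trace over the last tensor factor.
Over a general monoid there is a slice $\slice_r$ for each $r\in P$, and one can
ask which inequalities among the slices describe the state space, and how many
of them are needed.

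Inequalities of this kind have since been studied in two settings.  In dilation
theory, Solel characterized the representations of product systems over $\NN^k$
which have regular dilations (\cite{sol}), and B.~Li characterized the
contractive representations of a right LCM monoid which have Nica-covariant
dilations (\cite{li}; see \cite{ll} for semigroup dynamical systems).  In the
theory of equilibrium states, Afsar, Larsen and Neshveyev described the
gauge-invariant KMS states of $\NT(X)$ over a quasi-lattice order by
inequalities for traces on the coefficient algebra (\cite{aln}), and Gazdag,
Laca and Larsen extended this to right LCM monoids (\cite{gll}).  In
\cite{li,aln,gll} there is one inclusion-exclusion inequality for each finite
subset of $P$.  Subsets of the generating set suffice for right-angled Artin
monoids (\cite[Theorem~9.1]{aln}), and also for Artin monoids of finite type and
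a class obtained through free and direct products (\cite{gll}).  Whether they
suffice for all Artin monoids is left open in \cite[\S1]{gll}.

In \S\ref{section:states} we describe the whole state space.
Theorem~\ref{theorem:moments} identifies the cyclic covariant representations
of $X$ with the decreasing locally strict functionals on the finite operator
matrices over the Fock module.  The coefficient algebra is arbitrary, and we
assume neither amenability nor compact alignment.  The monoid need not embed in
a group: we only require that it be left cancellative and that the
characteristic functions of its principal right ideals span an algebra.  Every
right LCM monoid has this property, and we obtain the state space of $\NT(X)$ in
Theorem~\ref{theorem:states}.  Without some such hypothesis Fowler's description
fails, even for submonoids of $\NN$ (Remark~\ref{remark:nonwick}).

In \S\ref{section:finite} we show that a finite Garside family $F$ in $P$ cuts
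the system down to one inequality for each element of $F$.  By a theorem of
Dehornoy, Dyer and Hohlweg (\cite{ddh}), this applies to every finitely generated
Artin monoid.

For an Artin monoid with generating set $S$, the direct analogue of Fowler's
pair of inequalities is
\[
\sum_{U\subseteq J,\ U\text{ spherical}}(-1)^{\abs U}\slice_{\Delta_U}\Omega\ge0,
\qquad J\subseteq S\text{ finite},
\]
where $\Delta_U$ is the least common multiple of $U$.  Our second main result,
Theorem~\ref{theorem:FC}, says that these inequalities describe the state space
for all product systems if and only if the monoid is of type FC.  The proof is
combinatorial, and in \S\ref{section:applications} we use it to show that type FC
is also the exact range of the reduction to generators for KMS states and for
Nica-covariant dilations.

\section{States of $\NT(X)$}\label{section:states}

\subsection*{Wick Monoids}
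Let $P$ be a left cancellative monoid with identity $e$.  We write $p\le q$ if
$q=pr$ for some $r\in P$, and then $p^{-1}q:=r$.  Note that $pP=qP$ if and only
if $q=pu$ with $u$ invertible.  Let $\chi_Y$ denote the characteristic function
of $Y\subseteq P$.  For $f=\sum f_p\,p$ in the real monoid algebra $\RR P$, put
$\hat f:=\sum f_p\chi_{pP}$, and let
\[
\Dd:=\{\hat f:f\in\RR P\},\qquad \Cc:=\{f\in\RR P:\hat f\ge0\}.
\]
If $\hat f=\chi_Y$, then $\widehat{wf}=\chi_{wY}$ for each $w\in P$.

\begin{definition}
We call $P$ a {\em Wick monoid\/} if $\Dd$ is closed under pointwise
multiplication.
\end{definition}

This holds if $P$ is {\em right LCM\/}, meaning that each $pP\cap qP$ is empty
or of the form $wP$.  More generally it holds if each $pP\cap qP$ is a finite
disjoint union of principal right ideals, as in a finite higher-rank graph with
one vertex.

Call $f\in\RR P$ {\em collected\/} if distinct points of its support generate
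distinct right ideals.  Any $f$ can be made collected by adding a linear
combination of elements $p-pu$ with $u$ invertible, and this does not change
$\hat f$.

\begin{lemma}\label{lemma:partition}
\textup{(a)} If $f$ is collected and $\hat f$ vanishes outside a (possibly
empty) right ideal $R$, then $f$ is supported in $R$.

\textup{(b)} Suppose $P$ is a Wick monoid and $G\subseteq P$ is finite.  Then
there are a finite partition $P=\bigsqcup_jY_j$, elements $w_j\in P$ and
elements $f^j\in\RR P$ such that $\chi_{Y_j}=\widehat{w_jf^j}$, and such that
for all $j$ and all $p\in G$, either $p\le w_j$ or $pP\cap Y_j=\emptyset$.
\end{lemma}

\begin{proof}
(a) Otherwise choose $p$ minimal among the points of the support which are not
in $R$.  No left divisor of $p$ is in $R$, so $\hat f(p)=f_p\ne0$, a
contradiction.

(b) Fix $G'\subseteq G$ and let $R:=\bigcap_{p\in G'}pP$, with $R=P$ if $G'$ is
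empty.  Then $\chi_R=\hat g$ for a collected $g$.  By (a) the support
$\{r_1,\dots,r_k\}$ of $g$ lies in $R$, and hence $R=\bigcup_ir_iP$.  The sets
\[
r_iP\setminus\Bigl(\bigcup_{l<i}r_lP\cup\bigcup_{q\in G\setminus G'}qP\Bigr),
\qquad 1\le i\le k,
\]
partition the set of those $x$ for which $\{p\in G:p\le x\}=G'$.  The
characteristic function of the $i$th set belongs to $\Dd$ and vanishes outside
$r_iP$, so by (a) it has the form $\widehat{r_if}$.  Now let $G'$ vary.
\end{proof}

\subsection*{Finite Operator Matrices}
From now on $P$ is a Wick monoid and $X$ is a {\em product system\/} over $P$
with coefficients in a $C^*$-algebra $A$.  Thus each $X_p$ is a
$C^*$-correspondence over $A$ with nondegenerate left action, $X_e=A$, and there
is an associative multiplication which extends the module actions and induces
isomorphisms $X_p\otimes_AX_q\cong X_{pq}$.  Inner products are linear in the
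second variable, and $\theta_{x,y}$ is the operator $z\mapsto x\ip yz$.

Let $\Ff:=\bigoplus_pX_p$ be the Fock module and $E_p$ the projection onto $X_p$.
Inside the algebra $\Ll(\Ff)$ of adjointable operators put
\[
\bs_{p,q}:=\Ll(X_q,X_p),\qquad
\bs_G:=\Ll\Bigl(\bigoplus_{p\in G}X_p\Bigr),\qquad
\bs:=\bigcup_{G\text{ finite}}\bs_G.
\]
For $r\in P$, let $\beta_r$ be the linear map on $\bs$ which sends
$B\in\bs_{p,q}$ to $B\otimes1_{X_r}\in\bs_{pr,qr}$.  For $f\in\RR P$ let
$\beta_f:=\sum f_r\beta_r$.  Then
\begin{gather}
\beta_{pf}=\beta_f\circ\beta_p,\label{eq:compose}\\
\beta_r(B)^*\beta_r(C)=\beta_r(B^*C)\quad\text{if $B,C\in E_p\bs$}.
\label{eq:row}
\end{gather}
Since $B^*B=\sum_p(E_pB)^*(E_pB)$, equation \eqref{eq:row} shows that $\beta_r$
is a positive map.

We say that $B_\alpha\to B$ {\em locally strictly\/} if $(B_\alpha)$ is a bounded
net in a single $\bs_G$ which converges ${}^*$-strongly to $B$.  Products,
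adjoints and the maps $\beta_r$ preserve this kind of convergence.  Using an
approximate unit of finite-rank operators, one sees that each $B\in\bs$ is a
locally strict limit of sums of operators $\theta_{x,y}$ with $x,y\in\bigcup_pX_p$.

A {\em representation\/} of $X$ on a Hilbert space $\Hh$ is a multiplicative map
$\psi:\bigsqcup_pX_p\to\Bb(\Hh)$ which is linear on each fibre, restricts to a
nondegenerate ${}^*$-representation of $A$, and satisfies
$\psi(x)^*\psi(y)=\psi(\ip xy)$ for $x,y\in X_p$.  It determines isometries and
projections
\[
V_p:X_p\otimes_A\Hh\to\Hh,\quad V_p(x\otimes h):=\psi(x)h,\qquad Q_p:=V_pV_p^*.
\]
Each $Q_p$ commutes with $\psi(A)$.  We have $Q_e=I$ and $Q_{pr}\le Q_p$, so
$Q_{pu}=Q_p$ for invertible $u$.  By Lemma~\ref{lemma:partition}(a) with
$R=\emptyset$, the formula $Q(\hat f):=\sum f_pQ_p$ defines a linear map on $\Dd$.
We call $\psi$ {\em covariant\/} if $Q$ is multiplicative.  For right LCM monoids
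this is Nica's condition: $Q_pQ_q=Q_w$ if $pP\cap qP=wP$, and $Q_pQ_q=0$ if
$pP\cap qP=\emptyset$.

The same notation makes sense for the {\em Fock representation\/} $l$ of $X$ by
left multiplication on $\Ff$.  In this case $V_p$ is an adjointable isometry with
range $\bigoplus_{t\in pP}X_t$, so $Q$ is again multiplicative.

Let $\psi$ be either a covariant representation or $l$, and define a linear map
$\Psi$ on $\bs$ by
\[
\Psi(B):=V_p(B\otimes1)V_q^*,\qquad B\in\bs_{p,q}.
\]
When $\psi=l$ we write $\lambda$ for $\Psi$, as in \cite{fow}.  The map $\Psi$
preserves adjoints, and
\[
\Psi(E_p)=Q_p,\qquad \Psi(\theta_{x,y})=\psi(x)\psi(y)^*,\qquad
\Psi(B)\Psi(C)=\Psi(BC)
\]
for $B\in\bs E_p$ and $C\in E_p\bs$.  Its range contains each $\psi(x)$, this
being the image of the operator $a\mapsto xa$ on $X_e$.  From
$V_{pr}=V_p(1\otimes V_r)$ we obtain
\begin{equation}\label{eq:slice}
\Psi(\beta_r(B))=V_p(B\otimes Q_r)V_q^*=Q_{pr}\Psi(B),\qquad B\in\bs_{p,q}.
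\end{equation}
Together with \eqref{eq:row} this gives
$\Psi(B)^*Q_{pr}\Psi(C)=\Psi(\beta_r(B^*C))$ for $B,C\in E_p\bs$, and hence
\begin{equation}\label{eq:sandwich}
\Psi(B)^*Q(\widehat{pf})\Psi(C)=\Psi(\beta_f(B^*C)),
\qquad B,C\in E_p\bs,\ f\in\RR P.
\end{equation}

The next identity replaces the positive definite functions on $\mathbb Z$ which
are used in \cite{fow}.  The idea of decomposing along a finite partition of $P$
also underlies \cite[Theorem~3.9]{li} and \cite[\S4]{aln}.

\begin{prop}\label{prop:wick}
Let $G\subseteq P$ be finite, and choose $Y_j$, $w_j$, $f^j$ as in
Lemma~\ref{lemma:partition}.  For $B,C\in\bs_G$ put
\[
B_j:=\sum_{p\in G,\ p\le w_j}\beta_{p^{-1}w_j}(E_pB),\qquad
\Gamma_G(B,C):=\sum_j\beta_{f^j}(B_j^*C_j).
\]
Then $\Psi(B)^*\Psi(C)=\Psi(\Gamma_G(B,C))$.  In particular $\Psi(\bs)$ is a
unital ${}^*$-algebra.
\end{prop}

\begin{proof}
The projections $R_j:=Q(\chi_{Y_j})$ sum to $I$, and $R_j\le Q_{w_j}$.  Let
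$p\in G$.  If $p\not\le w_j$, then $R_jQ_p=0$ and so $R_j\Psi(E_pB)=0$.  If
$p\le w_j$, then by \eqref{eq:slice}
\[
R_j\Psi(E_pB)=R_jQ_{w_j}\Psi(E_pB)=R_j\Psi(\beta_{p^{-1}w_j}(E_pB)).
\]
Thus $R_j\Psi(B)=R_j\Psi(B_j)$, and similarly for $C$.  It follows that
\[
\Psi(B)^*\Psi(C)=\sum_j\Psi(B_j)^*R_j\Psi(C_j).
\]
Since $B_j,C_j\in E_{w_j}\bs$, equation \eqref{eq:sandwich} applies to each term.
\end{proof}

\begin{lemma}\label{lemma:kernel}
The kernel of $\lambda$ is spanned by the elements $B-\beta_u(B)$ with $B\in\bs$
and $u$ invertible.  For every covariant representation $\psi$, the map
$\lambda(B)\mapsto\Psi(B)$ is a well-defined ${}^*$-representation of
$\lambda(\bs)$.
\end{lemma}

\begin{proof}
By \eqref{eq:slice}, both $\lambda$ and $\Psi$ annihilate these elements.  Modulo
their span, any element of $\bs$ equals one, say $B$, for which the indices $q$
with $BE_q\ne0$ generate distinct right ideals.  If $B\ne0$, choose a minimal
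such $q$.  For the other indices $q'$ we have $q\notin q'P$, so
$\lambda(BE_{q'})$ vanishes on $X_q$.  Hence $\lambda(B)E_q=BE_q\ne0$.  This
proves the first assertion, and the second follows from
Proposition~\ref{prop:wick}.
\end{proof}

\subsection*{Decreasing Functionals}

\begin{definition}
A linear functional $\omega$ on $\bs$ is {\em locally strict\/} if it preserves
locally strict limits.  It is {\em decreasing\/} if $\omega\circ\beta_f$ is
positive for every $f\in\Cc$.  We write $\omega_1\le\omega_2$ if
$\omega_2-\omega_1$ is decreasing.
\end{definition}

Decreasing functionals are positive, because $e\in\Cc$.  A locally strict
functional is determined by the numbers $\omega(\theta_{x,y})$.  When $A=\CC$,
local strictness is the local normality of \cite{fow}.

\begin{theorem}\label{theorem:moments}
Suppose $X$ is a product system over a Wick monoid.  A linear functional $\omega$
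on $\bs$ is locally strict and decreasing if and only if there are a covariant
representation $\psi$ of $X$ on a Hilbert space $\Hh$ and a vector $\xi\in\Hh$
such that
\begin{equation}\label{eq:moments}
\omega(B)=\ip\xi{\Psi(B)\xi},\qquad B\in\bs.
\end{equation}
The vector $\xi$ can be taken cyclic for $C^*(\psi(X))$, and the pair
$(\psi,\xi)$ is then unique up to unitary equivalence.
\end{theorem}

\begin{proof}
Suppose $\omega$ is given by \eqref{eq:moments}.  The map $\Psi$ takes locally
strict limits to strong limits, so $\omega$ is locally strict.  Let $f\in\Cc$.
Since $\hat f$ has finite range, its square root is a polynomial in $\hat f$ and
lies in $\Dd$; thus $Q(\hat f)\ge0$.  If $B\in\bs_G$ is positive and $V_G$ is the
row $(V_p)_{p\in G}$, then \eqref{eq:slice} gives
\[
\Psi(\beta_f(B))=V_G(B\otimes Q(\hat f))V_G^*\ge0.
\]
Hence $\omega$ is decreasing.

Now suppose $\omega$ is locally strict and decreasing.  For invertible $u$ both
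$e-u$ and $u-e$ lie in $\Cc$, so $\omega\circ\beta_u=\omega$.  By
Lemma~\ref{lemma:kernel} there is a linear functional $\phi$ on $\lambda(\bs)$
with $\omega=\phi\circ\lambda$.  The elements $f^j$ of
Proposition~\ref{prop:wick} belong to $\Cc$, so
\[
\phi(\lambda(B)^*\lambda(B))=\sum_j\omega\circ\beta_{f^j}(B_j^*B_j)\ge0,
\qquad B\in\bs.
\]
If $B\in\bs_{p,q}$ and $C:=(\norm B^2E_q-B^*B)^{1/2}$, then
\[
\norm B^2I-\lambda(B)^*\lambda(B)
=\norm B^2(I-\lambda(E_q))+\lambda(C)^*\lambda(C)
\]
is a sum of two hermitian squares in $\lambda(\bs)$.  The GNS construction for
$\phi$ therefore gives a unital ${}^*$-representation $\pi$ of $\lambda(\bs)$ by
bounded operators, with cyclic vector $\xi$, such that
$\norm{\pi(\lambda(B))}\le\norm B$ for $B\in\bs_{p,q}$.

We claim that $\pi\circ\lambda$ takes locally strict limits to weak limits.  Let
$T_\alpha\to T$ locally strictly, and let $B,C\in\bs$.  For sufficiently large
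finite sets $G$ and $G'$, independent of $\alpha$, two applications of
Proposition~\ref{prop:wick} give
\[
\ip{\pi(\lambda(C))\xi}{\pi(\lambda(T_\alpha))\pi(\lambda(B))\xi}
=\omega\bigl(\Gamma_{G'}(C,\Gamma_G(T_\alpha^*,B))\bigr).
\]
The maps $\Gamma_G$ and $\Gamma_{G'}$ preserve locally strict convergence, so the
right side converges to the corresponding expression for $T$.  Since the net
$\pi(\lambda(T_\alpha))$ is bounded, the claim follows.

Let $\psi:=\pi\circ l$.  Applying the claim to an approximate unit of
$A=\Kk(X_e)$ shows that $\psi$ is nondegenerate on $A$, so $\psi$ is a
representation of $X$.  Define $\Psi$ from $\psi$ by the formula above.  Then
$\Psi$ and $\pi\circ\lambda$ agree on each $\theta_{x,y}$, and both take locally
strict limits to weak limits, so they are equal.  This gives \eqref{eq:moments}.
It also gives $Q_p=\pi(\lambda(E_p))$, so $\psi$ inherits covariance from $l$.

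Finally, for any covariant $\psi$ the ${}^*$-algebra $\Psi(\bs)$ contains
$\psi(X)$ and lies in the weak closure of $C^*(\psi(X))$, so these two algebras
have the same cyclic vectors.  Thus the vector just constructed is cyclic for
$C^*(\psi(X))$.  Moreover, by Lemma~\ref{lemma:kernel}, any cyclic pair satisfying
\eqref{eq:moments} realizes the GNS representation of $\phi$.  This proves
uniqueness.
\end{proof}

Suppose that $P$ is right LCM.  For $B\in\Kk(X_p)$ and $C\in\Kk(X_q)$, consider
the operator $\beta_{p^{-1}w}(B)\beta_{q^{-1}w}(C)$ if $pP\cap qP=wP$, and the
operator $0$ if $pP\cap qP=\emptyset$.  Recall that $X$ is {\em compactly
aligned\/} if this operator is always compact, and that $\psi$ is then
{\em Nica covariant\/} if $\Psi$ maps it to $\Psi(B)\Psi(C)$.  The algebra
$\NT(X)$ is generated by a universal Nica covariant representation $i$; see
\cite{fow2,kl}.

\begin{theorem}\label{theorem:states}
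Suppose $X$ is a compactly aligned product system over a right LCM monoid.  The
equation
\[
\rho(i(x)i(y)^*)=\omega(\theta_{x,y}),\qquad x\in X_p,\ y\in X_q,
\]
defines an affine order isomorphism $\omega\mapsto\rho$ from the cone of
decreasing locally strict functionals on $\bs$ onto the cone of positive linear
functionals on $\NT(X)$, and $\norm\rho=\omega(E_e)$.
\end{theorem}

\begin{proof}
We first check that the two notions of covariance agree.  Let $pP\cap qP=wP$,
$B\in\Kk(X_p)$ and $C\in\Kk(X_q)$.  If $\psi$ is covariant, then by
\eqref{eq:slice} and its adjoint
\[
\Psi(B)\Psi(C)=\Psi(B)Q_w\Psi(C)
=\Psi(\beta_{p^{-1}w}(B)\beta_{q^{-1}w}(C)).
\]
If $\psi$ is Nica covariant, then $\Psi(B)\Psi(C)=Q_w\Psi(B)\Psi(C)$, and letting
$B$ and $C$ run through approximate units gives $Q_pQ_q=Q_wQ_pQ_q=Q_w$.  When
$pP\cap qP=\emptyset$ the same arguments apply with $0$ in place of $Q_w$.

An approximate unit for $A$ is one for $\NT(X)$, so the nondegenerate
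representations of $\NT(X)$ correspond to the covariant representations of $X$.
By Theorem~\ref{theorem:moments} and the GNS construction, $\omega\mapsto\rho$ is
a bijection and $\norm\rho=\norm\xi^2=\omega(E_e)$.  The elements $i(x)i(y)^*$
span a dense subspace of $\NT(X)$, so the bijection is additive and positively
homogeneous.  It therefore preserves the order in both directions.
\end{proof}

When the fibres are Hilbert spaces we can use density matrices.  Locally normal
functionals $\omega$ correspond to operator matrices
$\Omega=(\Omega_{p,q})_{p,q\in P}$ with trace-class entries by
$\omega(\theta_{x,y})=\ip y{\Omega x}$, and $\omega$ is positive if and only if
every finite principal submatrix of $\Omega$ is.  The density matrix of
$\omega\circ\beta_r$ is the partial trace $\slice_r\Omega$ given by
\[
\ip y{(\slice_r\Omega)x}=\sum_k\ip{yu_k}{\Omega(xu_k)},
\]
where $(u_k)$ is an orthonormal basis of $X_r$.  So in
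Theorem~\ref{theorem:states} the positive functionals correspond to the matrices
with $\sum_rf_r\slice_r\Omega\ge0$ for all $f\in\Cc$.

The description of essential states in \cite[Proposition~2.1]{fow} also extends.

\begin{cor}
Suppose any two elements of the Wick monoid $P$ have a common right multiple.
Under the correspondence of Theorem~\ref{theorem:moments}, the cyclic covariant
representations with $Q_r=I$ for all $r$ correspond to the positive locally
strict functionals with $\omega\circ\beta_r=\omega$ for all $r$.
\end{cor}

\begin{proof}
If $Q_r=I$, then $\omega\circ\beta_r=\omega$ by \eqref{eq:slice}.  Conversely,
let $\omega$ be positive, locally strict and invariant.  Then
$\omega\circ\beta_f=\hat f(t)\omega$ for any common right multiple $t$ of the
support of $f$, so $\omega$ is decreasing.  Given $p,r\in P$, write
$\chi_{pP\setminus rP}=\widehat{pf}$.  We can choose $t$ with $r\le pt$, so
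$\omega\circ\beta_f=0$.  By \eqref{eq:sandwich}, $(I-Q_r)\Psi(B)\xi=0$ for all
$B\in E_p\bs$.  Since $p$ is arbitrary and $\xi$ is cyclic, $Q_r=I$.
\end{proof}

\begin{remark}\label{remark:nonwick}
Over an arbitrary monoid a state is not determined by its density matrix.  Take
the additive monoid $P=\{0,3,4,5,\dots\}$ and $X_p=\CC$, and let $v_p$ be
translation by $p$ on $\ell^2(P)$.  The polynomial $z^3-z+1$ has a root in
$(-2,-1)$ and the product of its roots is $-1$, so it has a root $\zeta$ with
$\abs\zeta<1$.  Then $\sum_{p\in P}\zeta^p=(1-\zeta+\zeta^3)/(1-\zeta)=0$, so the
positive functionals
\[
\rho_\pm(T):=\sum_{p\in P}\bigl(\abs\zeta^p\pm\operatorname{Re}(\zeta^p)\bigr)
\ip{\delta_p}{T\delta_p}
\]
agree on every $v_pv_q^*$.  They take the values $2$ and $0$ on
$\prod_{p=3}^5(I-v_pv_p^*)$, which is the projection onto $\CC\delta_0$.
\end{remark}

\section{Finite Systems of Inequalities}\label{section:finite}

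We say that a subset $\Tt$ of $\Cc$ {\em generates\/} $\Cc$ if each element of
$\Cc$ is a nonnegative linear combination of elements $pf$ with $p\in P$ and
$f\in\Tt$.  In that case, by \eqref{eq:compose} and the positivity of $\beta_p$,
\begin{equation}\label{eq:test}
\text{$\omega$ is decreasing}\iff
\text{$\omega\circ\beta_f\ge0$ for all $f\in\Tt$.}
\end{equation}

In this section $P$ is a right LCM monoid whose only invertible element is $e$.
Then $f\mapsto\hat f$ is injective, by Lemma~\ref{lemma:partition}(a).  A finite
set $U$ with a common right multiple has a unique least one $\bigvee U$, and
$\bigvee\emptyset=e$.  For finite $K\subseteq P$ put
\[
Z_K:=P\setminus\bigcup_{k\in K}kP,\qquad
z_K:=\sum_{U\subseteq K}(-1)^{\abs U}\bigvee U\in\RR P,
\]
where sets $U$ without a common right multiple are omitted.  Expanding
$\prod_{k\in K}(1-\chi_{kP})$ shows that $\hat z_K=\chi_{Z_K}$, so $z_K\in\Cc$.

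Write $p\under k:=p^{-1}(p\vee k)$, and $p\under k:=\infty$ if $p\vee k$ does not
exist.  The symbol $\infty$ divides no element of $P$, and any expression
containing it equals $\infty$.  We shall use the standard rules
\begin{equation}\label{eq:rules}
\begin{gathered}
k\le py\iff p\under k\le y,\qquad (pq)\under k=q\under(p\under k),\\
p\under(kk')=(p\under k)\bigl((k\under p)\under k'\bigr).
\end{gathered}
\end{equation}
A {\em Garside family\/} is a generating set $F$ of $P$ which contains $e$, and
which is closed under right divisors and under those joins $g\vee k$ that exist.

Li, and Gazdag, Laca and Larsen, reduce their inequalities to the finite subsets
of a set which contains the atoms $s$ and is closed under $k\mapsto s\under k$
(\cite[\S4]{li}, \cite[\S5]{gll}).  With a finite Garside family one inequality
for each element is enough.  The partitions in the proof come from the greedy
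normal form; compare its use for measures on boundaries of Artin monoids in
\cite{agjm}.

\begin{theorem}\label{theorem:garside}
Suppose $F$ is a finite Garside family in $P$, and for $g\in F$ let
$K(g):=\{k\in P:k\ne e,\ gk\in F\}$.  Then $\{z_{K(g)}:g\in F\}$ generates $\Cc$.
\end{theorem}

\begin{proof}
For $g,k\in F$, the element $g\under k$ is $\infty$ or a right divisor of
$g\vee k\in F$.  Since $F$ generates $P$, it follows from \eqref{eq:rules}, first
for $n=1$ and then by induction, that
\begin{equation}\label{eq:closed}
p\under k\in F^n\cup\{\infty\},\qquad p\in P,\ k\in F^n.
\end{equation}
Here $F^n$ is the set of products of $n$ elements of $F$.

Let $h(x)\in F$ be the join of the left divisors of $x$ which lie in $F$.  The
sets $Y_g:=h^{-1}(g)=gZ_{K(g)}$ form a finite partition $\Pp_1$ of $P$.  For
$k\in F$ we have
\[
k\le gy\iff g\under k\le y\iff g\under k\le h(y),
\]
so $h(gy)$ depends only on $g$ and $h(y)$.

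We construct finite partitions $\Pp_n$ of $P$ into sets of the form $pY_g$, such
that $\Pp_n$ refines $\Pp_1$ and $\chi_{kP}$ is constant on each member of
$\Pp_n$ for $k\in F^n$.  The partition $\Pp_1$ has these properties.  Given
$\Pp_n$, let
\[
\Pp_{n+1}:=\{gY:g\in F,\ Y\in\Pp_n,\ gY\subseteq Y_g\}.
\]
Since $h$ is constant on $gY$ for each $Y\in\Pp_n$, this is a partition refining
$\Pp_1$.  Let $gY$ be one of its members, and let $k=k_1k'$ with $k_1\in F$ and
$k'\in F^n$.  If $k_1\not\le g$, then $kP$ does not meet $Y_g$.  If $g=k_1c$,
then $k\le gy$ if and only if $c\under k'\le y$, and by \eqref{eq:closed} this
holds for all $y\in Y$ or for none.  This completes the construction.

Any $f\in\Cc$ is supported in some $F^n$.  Then $\hat f$ is a nonnegative
combination of the characteristic functions of the members $pY_g$ of $\Pp_n$.
Since $f\mapsto\hat f$ is injective, $f$ is the same combination of the elements
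$pg\,z_{K(g)}$.
\end{proof}

For $P=\NN$ and $F=\{0,1\}$ we have $K(0)=\{1\}$ and $K(1)=\emptyset$.  The two
inequalities are $\slice\Omega\le\Omega$ and $\Omega\ge0$, and
Theorem~\ref{theorem:states} becomes Fowler's theorem.  By
\cite[Theorem~1.1]{ddh}, every finitely generated Artin monoid has a finite
Garside family $F$, and we obtain:

\begin{cor}\label{cor:finite}
Suppose $X$ is a compactly aligned product system over a finitely generated
Artin monoid.  The positive linear functionals on $\NT(X)$ correspond bijectively
to the locally strict functionals on $\bs$ which satisfy the finitely many
inequalities $\omega\circ\beta_{z_{K(g)}}\ge0$, $g\in F$.
\end{cor}

\section{Artin Monoids}\label{section:artin}

Let $(m_{st})$ be a Coxeter matrix on a set $S$, which may be infinite.  The
{\em Artin monoid\/} $P$ is generated by $S$ subject to the relations
$sts\dotsm=tst\dotsm$, with $m_{st}$ letters on each side, for all $s\ne t$ with
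$m_{st}<\infty$.  Adding the relations $s^2=e$ gives the Coxeter group $W$.  A
set $U\subseteq S$ is {\em spherical\/} if the subgroup $W_U$ which it generates
is finite.  The monoid is of {\em type FC\/} if every finite set $U$ with
$m_{st}<\infty$ for all $s,t\in U$ is spherical.

We recall some facts from \cite{bs,mic}.  The monoid $P$ is cancellative and
right LCM.  All words for an element $p$ have the same length $\abs p$ and the
same set of letters.  Reduced words identify $W$ with a subset of $P$ which is
closed under left and right divisors, and on which $\le$ is the right weak order.
A finite set $U\subseteq S$ has a common right multiple if and only if it is
spherical, and then $\bigvee U$ is the longest element $\Delta_U$ of $W_U$; its
left divisors are the elements of $W_U$.  Thus for finite $J\subseteq S$
\begin{equation}\label{eq:zJ}
z_J=\sum_{U\subseteq J,\ U\text{ spherical}}(-1)^{\abs U}\Delta_U.
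\end{equation}

We call a product system of Hilbert spaces {\em coherent\/} if there are normal
states $\sigma_p$ of $\Bb(X_p)$ such that $\sigma_{pr}\circ\beta_r=\sigma_p$ for
all $p$ and $r$.  Normalized traces show that every system with nonzero
finite-dimensional fibres is coherent.  Product states show that
$X_p=\Ee^{\otimes\abs p}$ is coherent for every nonzero Hilbert space $\Ee$.

\begin{theorem}\label{theorem:FC}
For an Artin monoid $P$ the following are equivalent.
\begin{enumerate}
\item[(a)] $P$ is of type FC.
\item[(b)] The elements $z_J$, for finite $J\subseteq S$, generate $\Cc$.
\item[(c)] For every product system over $P$, a locally strict functional
$\omega$ is decreasing as soon as $\omega\circ\beta_{z_J}\ge0$ for all finite
$J\subseteq S$.
\item[(d)] The conclusion of \textup{(c)} holds for at least one coherent product
system of Hilbert spaces over $P$.
\end{enumerate}
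\end{theorem}

We prove the two substantial implications as separate propositions.  In the
first, the splitting \eqref{eq:split} is the one used in \cite[\S4]{li} and
\cite[\S4]{gll}; the point is that in type FC it can be carried out inside a
finite set.  For the role of the divisors of the elements $\Delta_U$ in type FC,
compare \cite{deh}.

\begin{prop}\label{prop:FC}
If $P$ is of type FC, then the elements $z_J$, for finite $J\subseteq S$,
generate $\Cc$.
\end{prop}

\begin{proof}
A given $f\in\Cc$ is supported in the submonoid generated by a finite subset of
$S$.  This submonoid is an Artin monoid of type FC and is closed under divisors,
so $f$ belongs to its cone $\Cc$.  In view of \eqref{eq:zJ}, we may therefore
assume that $S$ is finite.

Let $F$ be the union of the sets $W_U$ over all spherical $U$.  It is finite,
contains $S$, and is closed under both left and right divisors.  Suppose
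$x,y\in F$ have a common right multiple, and let $U$ and $U'$ be their sets of
letters; these sets are spherical.  Assume that $m_{st}=\infty$ for some $s\in U$
and $t\in U'$.  Then $t\notin U$ and $s\notin U'$.  No defining relation involves
both $s$ and $t$, so applying a relation to a word does not change which of these
two letters occurs first.  But $s$ occurs first in a right multiple of $x$, and
$t$ occurs first in a right multiple of $y$.  This contradiction and the FC
condition show that $U\cup U'$ is spherical.  Hence
$x\vee y\le\Delta_{U\cup U'}$ and $x\vee y\in F$.  Thus $F$ is a Garside family.

We claim that if $p\in F$ and $pK\subseteq F$, then $z_K$ is a sum of elements
$qz_J$ with $q\in P$ and $J\subseteq S$.  We use downward induction on $\abs p$
and, for fixed $p$, induction on $\sum_{k\in K}\abs k$.  If $e\in K$ then $z_K=0$,
and if $K\subseteq S$ there is nothing to prove.  Otherwise choose $k\in K$ with
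$\abs k\ge2$, and $s\in S$ with $s\le k$.  Put
\[
K':=(K\setminus\{k\})\cup\{s\},\qquad
K'':=\{s\under k':k'\in K,\ s\under k'\ne\infty\}.
\]
Then $Z_K\setminus sP=Z_{K'}$ and $Z_K\cap sP=sZ_{K''}$, so
\begin{equation}\label{eq:split}
z_K=z_{K'}+s\,z_{K''}.
\end{equation}
Since $ps$ is a left divisor of $pk$, it lies in $F$.  Hence $pK'\subseteq F$,
and the total length of $K'$ is less than that of $K$.  Also
$ps(s\under k')=ps\vee pk'\in F$ whenever $k'\in K$ and $s\under k'\ne\infty$, so
$psK''\subseteq F$.  The inductive hypothesis applies to both terms of
\eqref{eq:split}, and the claim follows.

Each $K(g)$ is contained in $F$, so the claim with $p=e$ and
Theorem~\ref{theorem:garside} complete the proof.
\end{proof}

For $D\subseteq P$, let $\mu_D$ be the linear functional
$f\mapsto\sum_{p\in D}f_p$ on $\RR P$.

\begin{prop}\label{prop:nonFC}
Suppose $P$ is not of type FC.  Then there are a finite set $S_0\subseteq S$, a
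set $D\subseteq W_{S_0}$ which is closed under left divisors, and elements
$u,v\in D$ such that
\[
\mu_D(pz_J)\in\{0,1\}\quad\text{for all $p\in P$ and all finite $J\subseteq S$,}
\]
while $\mu_D(z_{\{u,v\}})=-1$.
\end{prop}

\begin{proof}
Let $S_0$ be minimal among the finite nonspherical subsets of $S$ on which every
$m_{st}$ is finite.  All proper subsets of $S_0$ are spherical.  In particular
$W_{S_0}$ is irreducible, for otherwise it would be a product of two finite
groups.

We use the geometric representation of $W_{S_0}$, with simple roots $\alpha_s$
and invariant form $(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$.  The following facts
can be found in \cite[Chapters~5 and~6]{hum} and \cite[Chapters~2--4]{bb}.  Every
root is a unit vector and is either positive or negative.  The element $ws$ is
longer than $w$ if and only if $w\alpha_s>0$.  If $w\le w'$, then every positive
root made negative by $w^{-1}$ is made negative by $w'^{-1}$.  For spherical $U$,
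the involution $\Delta_U$ makes negative exactly those positive roots which lie
in the span of $\{\alpha_s:s\in U\}$.  Finally, the form is not positive
definite, since $W_{S_0}$ is infinite.

The symmetric matrix $\bigl(\delta_{st}-(\alpha_s,\alpha_t)\bigr)$ is nonnegative
and irreducible, and its largest eigenvalue is at least $1$.  By the
Perron-Frobenius theorem there is a vector $\eta=\sum c_s\alpha_s$ such that
$c_s>0$ and $(\eta,\alpha_s)\le0$ for all $s\in S_0$.  If $ws$ is longer than $w$,
then $ws\eta-w\eta=-2(\eta,\alpha_s)w\alpha_s$ has nonnegative coordinates.  By
induction on length,
\begin{equation}\label{eq:eta}
\text{all coordinates of $w\eta$ are positive, for every $w\in W_{S_0}$.}
\end{equation}
Choose $a\in S_0$ for which $c_a$ is smallest, and put
\[
D:=\{w\in W_{S_0}:a\not\le w\}=\{w\in W_{S_0}:w^{-1}\alpha_a>0\}.
\]
As a subset of $P$, this is closed under left divisors.  Hence $\mu_D(pz_J)=0$
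when $p\notin D$.

Fix $p\in D$, and let $L:=\{s\in S:ps\in D\}$, the product being taken in $P$.
Then $L$ is a proper subset of $S_0$: it omits $a$ if $p=e$, and otherwise it
omits the last letter of a word for $p$.  So $L$ is spherical.  Since
$p\alpha_s>0$ for all $s\in L$, the element $p$ is the shortest in the coset
$pW_L$.  Lengths therefore add in $p\Delta_L$, and this product in $P$ belongs to
$W_{S_0}$.  We claim that it belongs to $D$.  If not, then $\Delta_L$ makes the
positive root $p^{-1}\alpha_a$ negative, so that
\[
\alpha_a=\sum_{s\in L}d_s\,p\alpha_s\qquad\text{with all $d_s\ge0$.}
\]
The roots $p\alpha_s$ are positive and $\alpha_a$ is simple, so
$p\alpha_s=\alpha_a$ for some $s\in L$.  Then $(ps)^{-1}\alpha_a=-\alpha_s$,
contrary to $ps\in D$.  This proves the claim.  Consequently, for spherical $U$
we have $p\Delta_U\in D$ if and only if $U\subseteq L$, and by \eqref{eq:zJ}
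\[
\mu_D(pz_J)=\sum_{U\subseteq J\cap L}(-1)^{\abs U}\in\{0,1\}.
\]

It remains to find $u$ and $v$.  By irreducibility there is $b\in S_0$ with
$3\le m_{ab}<\infty$.  Let $\nu:=2\cos(\pi/m_{ab})\ge1$, and let $\gamma$ be the
positive root $a\alpha_b=\alpha_b+\nu\alpha_a$.  Define
\[
u:=\Delta_{S_0\setminus\{a\}},\qquad v:=a^{-1}\Delta_{\{a,b\}}.
\]
Then $u^{-1}\alpha_a>0$ and $v^{-1}\alpha_a=-\Delta_{\{a,b\}}\alpha_a>0$, so
$u,v\in D$.  Moreover $u^{-1}\alpha_s<0$ for $s\ne a$, and
$v^{-1}\gamma=\Delta_{\{a,b\}}\alpha_b<0$.  Suppose $w\in D$ is a common right
multiple of $u$ and $v$.  Then $w^{-1}$ makes negative every root on the right
side of
\[
\eta=\frac{c_a}\nu\,\gamma+\Bigl(c_b-\frac{c_a}\nu\Bigr)\alpha_b
+\sum_{s\ne a,b}c_s\alpha_s.
\]
All the coefficients are nonnegative by the choice of $a$, so this contradicts
\eqref{eq:eta}.  Hence $u$ and $v$ have no common right multiple in $D$, and
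$\mu_D(z_{\{u,v\}})=1-1-1=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:FC}]
Proposition~\ref{prop:FC} shows that (a) implies (b), and \eqref{eq:test} shows
that (b) implies (c).  Since coherent systems exist, (c) implies (d).

Suppose that (a) fails and that $X$ is coherent.  With $D$, $u$, $v$ as in
Proposition~\ref{prop:nonFC}, define a locally normal functional by
$\omega(B):=\sum_{p\in D}\sigma_p(E_pBE_p)$.  Because $P$ is right cancellative,
each $\beta_r$ sends off-diagonal entries to off-diagonal entries.  Hence
\[
\omega\circ\beta_f(B)=\sum_{p\in P}\mu_D(pf)\,\sigma_p(E_pBE_p),
\qquad f\in\RR P,\ B\in\bs.
\]
So $\omega\circ\beta_{z_J}\ge0$ for all finite $J\subseteq S$, whereas
$\omega\circ\beta_{z_{\{u,v\}}}(E_e)=-1$.  Thus (d) fails.
\end{proof}

\begin{remark}\label{remark:three}
Both cases occur with three generators $a$, $b$, $c$ and $m_{ab}=m_{bc}=3$.  If
$m_{ac}=\infty$, then $P$ is of type FC; it is neither right-angled nor of finite
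type, and it is not a free or direct product.  If $m_{ac}=3$, then $P$ is of
affine type $\tilde A_2$, and here one can even use $\mu_P$ in place of $\mu_D$.
Indeed, $\mu_P(pz_J)$ equals $1,0,0,1$ for $\abs J=0,1,2,3$, while $aba$ and $c$
have no common right multiple, so that $\mu_P(z_{\{aba,c\}})=-1$.
\end{remark}

\section{Equilibrium States and Dilations}\label{section:applications}

Let $X$ be a compactly aligned product system over an Artin monoid $P$.  A
homomorphism $N:P\to(0,\infty)$ defines a time evolution on $\NT(X)$ which
multiplies $i(X_p)$ by $N(p)^{it}$.  Fix an inverse temperature $\kappa\in\RR$.
A finite positive trace $\tau$ on $A$ induces a possibly infinite trace
\[
\Tr^p_\tau(a):=\lim_\alpha\sum_{x\in H_\alpha}\tau(\ip x{ax}),\qquad a\ge0,
\]
where $H_\alpha\subseteq X_p$ are finite sets such that
$(\sum_{x\in H_\alpha}\theta_{x,x})_\alpha$ is an approximate unit for $\Kk(X_p)$.
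Put $L_p\tau:=N(p)^{-\kappa}\Tr^p_\tau$.  The map $L_p$ is additive, and
$L_{pq}\tau=L_p(L_q\tau)$ whenever $L_q\tau$ is finite
(\cite[Theorem~1.1 and Proposition~1.2]{ln}).  Write
$f\cdot\tau:=\sum f_pL_p\tau$.  By \cite[Theorems~2.1 and~5.1]{aln} and their
extension in \cite[\S3]{gll}, a tracial state $\tau$ is the restriction of a
KMS$_\kappa$ state of $\NT(X)$ if and only if
\begin{equation}\label{eq:kms}
z_K\cdot\tau\ge0
\end{equation}
for all finite $K\subseteq P$.  The question in \cite{gll} is whether it always
suffices to take $K\subseteq S$.

\begin{theorem}\label{theorem:kms}
If $P$ is of type FC, then for all $X$, $N$, $\kappa$ and $\tau$, the
inequalities \eqref{eq:kms} for finite $K\subseteq S$ imply those for all finite
$K\subseteq P$.  If $P$ is not of type FC, then for $N(p)=\exp\abs p$ and each
$\kappa\in\RR$ there are a compactly aligned product system $X$ and a tracial
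state $\tau$ for which this implication fails.
\end{theorem}

\begin{proof}
Suppose that $P$ is of type FC and that \eqref{eq:kms} holds for finite subsets
of $S$.  Singletons give $L_s\tau\le\tau$, so by induction $L_p\tau\le\tau$ for all
$p$, and all the traces involved are finite.  For finite $J\subseteq S$ the trace
$z_J\cdot\tau$ is positive, and additivity gives
$(pz_J)\cdot\tau=L_p(z_J\cdot\tau)\ge0$.  By Proposition~\ref{prop:FC},
$f\cdot\tau\ge0$ for all $f\in\Cc$.

Now suppose $P$ is not of type FC, and take $S_0$, $D$, $u$, $v$ from
Proposition~\ref{prop:nonFC}.  Choose an integer $n>\abs{S_0}\exp\kappa$ and let
$\varepsilon:=n^{-1}\exp\kappa$.  Let $A:=c_0(P)$ and
$X_p:=c_0(P,(\CC^n)^{\otimes\abs p})$.  For $x,x'\in X_p$ and $y\in X_q$ define
\[
(xy)(t):=x(t)\otimes y(tp),\qquad \ip x{x'}(tp):=\ip{x(t)}{x'(t)},
\]
with $\ip x{x'}$ equal to zero outside $Pp$.  The cases $p=e$ and $q=e$ give the
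module actions.  This is a product system, and it is compactly aligned because
$A$ acts on the left by compact operators.  The vectors $\delta_t\otimes u_k$,
with $(u_k)$ an orthonormal basis of $(\CC^n)^{\otimes\abs p}$, give an approximate
unit for $\Kk(X_p)$, so $\Tr^p_\tau(\delta_t)=n^{\abs p}\tau(\delta_{tp})$.

Since $\varepsilon\abs{S_0}<1$, there is a constant $c>0$ for which
$\tau(\delta_t):=c\,\varepsilon^{\abs t}\chi_D(t)$ defines a state of $A$.  Then
$L_p\tau(\delta_t)=c\,\varepsilon^{\abs t}\chi_D(tp)$, and hence
\[
(f\cdot\tau)(\delta_t)=c\,\varepsilon^{\abs t}\mu_D(tf),\qquad f\in\RR P.
\]
So \eqref{eq:kms} holds for all finite $K\subseteq S$ and fails for $K=\{u,v\}$.
\end{proof}

For a unital representation $T$ of $P$ by contractions on a Hilbert space, write
$T[f]:=\sum f_pT_pT_p^*$.  By \cite[Theorem~3.9]{li}, $T$ has a minimal isometric
Nica-covariant dilation if and only if $T[z_K]\ge0$ for all finite $K\subseteq P$.

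\begin{cor}
An Artin monoid is of type FC if and only if each of its contractive
representations $T$ with $T[z_J]\ge0$ for all finite $J\subseteq S$ has a minimal
isometric Nica-covariant dilation.
\end{cor}

\begin{proof}
In type FC, apply Proposition~\ref{prop:FC} and the identity
$T[pf]=T_pT[f]T_p^*$.  Otherwise take $D$ from Proposition~\ref{prop:nonFC}, and
define partial isometries on $\ell^2(D)$ by $T_p^*\delta_t:=\delta_{tp}$ if
$tp\in D$, and $T_p^*\delta_t:=0$ if not.  Since $D$ is closed under left
divisors, $T$ is a representation of $P$, and $T[f]\delta_t=\mu_D(tf)\delta_t$.
Thus $T[z_J]\ge0$ for all finite $J\subseteq S$, but $T[z_{\{u,v\}}]$ is not
positive.
\end{proof}

\begin{remark}
In type $\tilde A_2$ the implication in Theorem~\ref{theorem:kms} fails already
with $A=\CC$: by Remark~\ref{remark:three} one can take
$X_p=(\CC^2)^{\otimes\abs p}$, $N(p)=\exp\abs p$ and $\kappa=\log2$.  We have not
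decided whether it can fail in the special case where $X_p=\CC$ for all $p$ and
$N(s)^\kappa>1$ for all $s\in S$.
\end{remark}

\end{document}
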